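\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[Partially flat insulators of general shape]{Optimal gradient estimates between partially flat insulators of general shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
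We consider two insulators in $\bR^n$ that face each other, at distance $\ep$, along a flat set $\Sigma$. Dong, Yang, and Zhu bounded the electric field uniformly in $\ep$ when the geometry is axisymmetric and the boundary datum has finitely many spherical modes. We prove the uniform bound for all data and without symmetry, when $\partial\Sigma$ is $C^{1,\gamma}$ and the gap is convex and opens at finite order, or opens like a power of the distance to $\Sigma$. We also find the optimal dependence of the bound on the size of $\Sigma$. Flatness alone does not prevent blow-up if $n\ge3$. We determine the optimal blow-up rate when $\Sigma$ is a convex polygon, and we give examples of blow-up with a $C^1$ convex set $\Sigma$, and with $C^\infty$ convex inclusions for which $\Sigma$ is a ball.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

In a high-contrast composite, the electric field in the thin gap between two inclusions can be much stronger than the applied field. Whether this happens, and at what rate, depends on the shape of the gap. We refer to \cite{Kang,DY} for surveys of the subject.

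Let $n\ge2$, let $\Omega\subset\bR^n$ be a bounded domain, and let $\cD_1,\cD_2\Subset\Omega$ be two inclusions at distance $\ep\in(0,1/4)$. Set $\widetilde\Omega=\Omega\setminus\overline{\cD_1\cup\cD_2}$. If the inclusions have finite positive conductivity, the field is bounded independently of $\ep$ \cite{LV,LN}. If they are insulators, the potential $u$ solves
\begin{equation}\label{global}
\left\{
\begin{aligned}
\Delta u&=0&&\text{in }\widetilde\Omega,\\
\partial_\nu u&=0&&\text{on }\partial\cD_1\cup\partial\cD_2,\\
u&=\varphi&&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
For strictly convex insulators, $|Du|\le C\ep^{-1/2}$ \cite{BLY}, and this is sharp when $n=2$ \cite{AKL}. For $n\ge3$ the exponent was improved in \cite{LY,We}. Dong, Li, and Yang \cite{DLY} then showed that for balls the optimal rate is $\ep^{(\alpha-1)/2}$, where
\begin{equation}\label{alpha}
\alpha=\frac{-(n-1)+\sqrt{(n-1)^2+4(n-2)}}2 .
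\end{equation}
General strictly convex inclusions are treated in \cite{DLY2,LZ}.

Between partially flat perfect conductors the field is bounded \cite{CLX}; see \cite{DX} for the $p$-Laplacian. The first result for partially flat insulators, and the starting point of this paper, is due to Dong, Yang, and Zhu \cite[Theorem 1.1]{DYZ}. They assume that the inclusions are coaxial bodies of revolution, that the flat part is a ball of radius $r_0$ outside which the gap opens quadratically, and that $\varphi$ is a finite sum of spherical modes. They obtain a bound on $Du$ that is independent of $\ep$, but depends on the number of modes and, in an unspecified way, on $r_0$. Ma \cite{Ma} later considered the local problem in which both boundaries are entirely flat, so that the rim of the flat part is not involved.

These results suggest that a flat contact set should rule out blow-up for all smooth convex insulators and all data. We show that this is true for $n=2$ and false for $n\ge3$. We also show that it becomes true under two mild conditions, neither of which can be omitted.

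Write $x=(x',x_n)$, and let $B_r'(x')$ denote balls in $\bR^{n-1}$, with $B_r'=B_r'(0)$. Over $B_1'$, the facing parts $\Gamma_+\subset\partial\cD_1$ and $\Gamma_-\subset\partial\cD_2$ are the graphs of $g_+=\ep/2+h_1$ and $g_-=-\ep/2+h_2$. Put
\[
\Omega_{x_0',r}=\{x:\ x'\in B'_r(x_0')\cap B_1',\ g_-(x')<x_n<g_+(x')\},\qquad \Omega_r=\Omega_{0,r}.
\]
The flat set $\Sigma\subset B_{1/2}'$ is the closure of a nonempty open set, and $d=\dist(\cdot,\Sigma)$. We assume that for some $\gamma\in(0,1]$ and $K\ge16$,
\begin{equation}\label{flat}
\|h_i\|_{C^{1,\gamma}(B_1')}\le K,\qquad h_1=h_2=0\ \text{ on }\Sigma,\qquad h:=h_1-h_2>0\ \text{ in }\overline{B_1'}\setminus\Sigma .
\end{equation}
We call $\Sigma$ a \emph{$C^{1,\gamma}$ set} if each $\zeta\in\partial\Sigma$ is the origin of orthonormal coordinates $(z,t)\in\bR^{n-2}\times\bR$ in which
\begin{equation}\label{graph}
\Sigma\cap B'_{1/K}=\{t\le\psi(z)\}\cap B'_{1/K},\qquad \psi\in C^1,\quad\psi(0)=0,\quad |D\psi(z)|\le K|z|^\gamma .
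\end{equation}
Our upper bounds are local. They hold for every $u\in H^1(\Omega_1)$ such that
\begin{equation}\label{local}
\Delta u=0\ \text{ in }\Omega_1,\qquad \partial_\nu u=0\ \text{ on }\Gamma_+\cup\Gamma_- .
\end{equation}

\begin{theorem}\label{thm1}
Let $n\ge2$, let $\Sigma$ be a $C^{1,\gamma}$ set, and assume \eqref{flat}. Suppose that one of the following holds, where $m\ge1$ is arbitrary.
\begin{enumerate}[\rm(a)]
\item $h\ge d^m/K$, and $h$ is convex.
\item $h\ge d^m/K$, and $|h-a\,d^m|\le Kd^{m+\gamma}$ for a function $a\ge1/K$ with $\|a\|_{C^{0,\gamma}}\le K$.
\item Either $n=2$, or $h_1,h_2$ are radial and $h$ is nondecreasing in $|x'|$.
\end{enumerate}
Then every solution of \eqref{local} satisfies
\begin{equation}\label{main}
\|Du\|_{L^\infty(\Omega_{3/4})}\le C\osc_{\Omega_1}u .
\end{equation}
The constant $C$ depends only on $n,\gamma,K,m$ in cases {\rm(a)} and {\rm(b)}, and only on $n,\gamma,K,h$ in case {\rm(c)}.
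\end{theorem}

\begin{remark}
Suppose, as usual, that outside $\Omega_{3/4}$ the surfaces $\partial\cD_1$, $\partial\cD_2$, $\partial\Omega$ are uniformly $C^{1,\gamma}$ and stay a fixed distance apart. Then \eqref{main}, the maximum principle, and classical estimates give
\[
\|Du\|_{L^\infty(\widetilde\Omega)}\le C\|\varphi\|_{C^{1,1}(\partial\Omega)}
\]
for the solution of \eqref{global} with any $\varphi$. The geometry of \cite{DYZ} is the special case of (b) in which $\Sigma$ is a ball, $m=2$, $a$ is constant, and $h_1,h_2$ are radial. In (b) the set $\Sigma$ need not be convex or connected. In (a) no asymptotic form of $h$ is required.
\end{remark}

For the next two theorems the gap opens quadratically: for a constant $a\in[1/K,K]$,
\begin{equation}\label{quad}
\|h_i\|_{C^{1,1}(B_1')}\le K,\qquad h\ge d^2/K,\qquad |h-a\,d^2|\le Kd^{2+\gamma}.
\end{equation}
The lower bounds concern a uniform background field, in the following situation.
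\begin{itemize}
\item[(S)] The sets $\cD_1,\cD_2$ are convex, each of $\Omega,\cD_1,\cD_2$ is invariant under $x_1\mapsto-x_1$, and $u$ solves \eqref{global} with $\varphi=x_1$.
\end{itemize}
If $\Sigma\ni0$ is convex and symmetric in $x_1$, one may take $\Omega=B_{10}$ and let $\cD_1,\cD_2$ be the $2$-neighborhoods of $\Sigma\times\{\pm(2+\ep/2)\}$. Then \eqref{quad} holds with $\gamma=1$.

The first of these theorems gives the optimal dependence on the size of the flat set. It connects the bounded regime of \cite{DYZ} with the blow-up regime of \cite{DLY}.

\begin{theorem}\label{thm2}
Let $n\ge2$ and $\Sigma=r_0\Sigma_0$, where $0<r_0\le1/4$ and $\Sigma_0\subset\overline{B_1'}$ is a $C^{1,\gamma}$ set. Assume \eqref{flat} and \eqref{quad}, and let $\alpha$ be given by \eqref{alpha}. Then every solution of \eqref{local} satisfies
\[
|Du(x)|\le C\,(\ep+r_0^2+|x'|^2)^{\frac{\alpha-1}2}\osc_{\Omega_1}u,\qquad x\in\Omega_{3/4},
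\]
with $C=C(n,\gamma,K)$. If $\gamma=1$ and {\rm(S)} holds, then
\[
\|Du\|_{L^\infty(\Omega_{3/4})}\ge c\,(\ep+r_0^2)^{\frac{\alpha-1}2},\qquad c=c(n,K,\operatorname{diam}\Omega)>0 .
\]
\end{theorem}

The second shows that corners of $\Sigma$ produce blow-up. For $\vartheta\in(0,\pi)$, let $\alpha_\vartheta$ be the smallest positive root of
\begin{equation}\label{root}
(\alpha+1)\tan\frac{\pi\alpha}2=\sqrt{\alpha(\alpha+2)}\,\cot\frac{\vartheta\sqrt{\alpha(\alpha+2)}}2 .
\end{equation}
We will see that $0<\alpha_\vartheta<1$.

\begin{theorem}\label{thm3}
Let $n=3$, let $\Sigma$ be a convex polygon, and assume \eqref{flat} and \eqref{quad}. Given $x\in\Omega_{3/4}$, let $\zeta$ be a vertex nearest to $x'$, with interior angle $\pi-\vartheta$. Then every solution of \eqref{local} satisfies
\[
|Du(x)|\le C\,(\ep+|x'-\zeta|^2)^{\frac{\alpha_\vartheta-1}2}\osc_{\Omega_1}u,\qquad C=C(\gamma,K,\Sigma).
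\]
If $\gamma=1$, {\rm(S)} holds, and a vertex with interior angle $\pi-\vartheta$ lies on $\{x_1=0\}$, then
\[
\|Du\|_{L^\infty(\Omega_{3/4})}\ge c\,\ep^{\frac{\alpha_\vartheta-1}2},\qquad c=c(K,\Sigma,\operatorname{diam}\Omega)>0 .
\]
\end{theorem}

For a square, $\alpha_{\pi/2}\approx0.40$. Our last result shows that in Theorem \ref{thm1}(a) the finite-order condition cannot be dropped, and that in (a) and (b) the class $C^{1,\gamma}$ cannot be replaced by $C^1$.

\begin{theorem}\label{thm4}
Let $n\ge3$. In each of the following classes there are inclusions, depending on $\ep$ only through a vertical translation, for which \eqref{flat} and {\rm(S)} hold and
$\limsup_{\ep\to0}\|Du\|_{L^\infty(\Omega_{3/4})}=\infty$.
\begin{enumerate}[\rm(i)]
\item $\cD_1,\cD_2$ are $C^\infty$ and convex, and $\Sigma$ is a ball.
\item $\cD_1,\cD_2$ are $C^{1,1}$ and convex, $h=d^2/2+O(d^4)$, and $\partial\Sigma$ is $C^1$.
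\end{enumerate}
\end{theorem}

We do not determine the exact threshold between $C^1$ and $C^{1,\gamma}$, nor the one between finite and infinite order.

\subsection{Difficulty and strategy}
Without symmetry there is no reduction to ordinary differential equations. As in \cite{DLY,DYZ}, we average $u$ across the gap and obtain an equation in $\bR^{n-1}$ with weight $\delta=\ep+h$. Near $\partial\Sigma$ this weight is not uniformly doubling, so the standard theory of degenerate equations does not apply.

We use monotonicity in place of doubling. Around every point, $\delta$ is close at all small scales to a single nondecreasing function $W$ of one variable. Solutions for the weight $W$ have a gradient bound that is almost insensitive to the contrast of $W$ (Lemma \ref{model}). They approximate the average of $u$ in the supremum norm (Lemma \ref{approx}). The errors are small multiples of $\sup|Du|$ and can be absorbed.

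Comparison with coefficients that depend on one variable comes from the theory of laminates \cite{CKV,LN,Dong}, where the ellipticity ratio is bounded. Uniform estimates for the particular weights $(\ep+t^2)^{a/2}$ are in \cite{STV}. The summation over scales follows Wang \cite{Wang}.

Section \ref{sec2} collects preliminary facts. Theorem \ref{thm1} is proved in Section \ref{sec3}, Theorems \ref{thm2} and \ref{thm3} in Section \ref{sec4}, and Theorem \ref{thm4} in Section \ref{sec5}.

\section{Preliminary}\label{sec2}

In this section $g_\pm$ are any functions with $\|Dg_\pm\|_{C^{0,\gamma}(B_1')}\le K$ and $\delta:=g_+-g_->0$ on $\overline{B_1'}$, and $u$ solves \eqref{local}.

We use two classical facts. First, the extrema of $u$ over $\overline{\Omega_{x_0',r}}$ are attained on the lateral boundary whenever $B'_r(x_0')\Subset B_1'$. Second, $u$ is $C^1$ up to $\Gamma_\pm$, and the rescaled interior and Neumann Schauder estimates give
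\begin{equation}\label{classical}
|Du(x_0)|\le\frac Cr\osc_{\Omega_{x_0',r}}u\qquad\text{if }0<r\le\delta(x_0')\text{ and }B_r'(x_0')\subset B_1'.
\end{equation}

Define the average and the flux
\[
v(x')=\int_0^1u(x',g_-+t\delta)\,dt,\qquad J(x')=\int_{g_-}^{g_+}D_{x'}u\,dx_n .
\]
Testing \eqref{local} with functions of $x'$ shows that $\dv J=0$. Differentiating $v$, we obtain
\begin{equation}\label{reduced}
J=\delta(Dv-F),\qquad \dv\big(\delta(Dv-F)\big)=0\quad\text{in }B_1',
\end{equation}
where
\begin{equation}\label{F}
F=\int_0^1D_nu(x',g_-+t\delta)\,\big(tDg_++(1-t)Dg_-\big)\,dt .
\end{equation}
Under \eqref{flat} we have $|Dg_\pm|\le Kd^\gamma$. In particular, $v$ is harmonic in the interior of $\Sigma$.

The next lemma recovers $Du$ from $v$. It localizes the maximum principle argument for $D_nu$ used in \cite{DLY,DYZ}.

\begin{lemma}\label{recover}
Let $x_0\in\Omega_1$, $\delta_0:=\delta(x_0')\le R$, and $B_R'(x_0')\Subset B_1'$. Suppose that $|Dg_\pm|\le\beta\le1$ in $B_R'(x_0')$ and $|Du|\le M$ in $\Omega_{x_0',R}$. Then
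\[
|Du(x_0)|\le\frac C{\delta_0}\osc_{B'_{\delta_0}(x_0')}v+CM\Big(\beta+\frac{\delta_0}R\Big).
\]
\end{lemma}

\begin{proof}
Translate $x_0$ to the origin. In $\Omega_R$ we have $|x_n|\le b:=\delta_0+\beta R$. On the top and bottom of $\Omega_R$ we have $|D_nu|=|Dg_\pm\cdot D_{x'}u|\le\beta M$. The harmonic function
\[
\beta M+MR^{-2}\big(|x'|^2+(n-1)(b^2-x_n^2)\big)
\]
therefore dominates $|D_nu|$ on $\partial\Omega_R$, and hence in $\Omega_R$. Thus $|D_nu|\le CM(\beta+\delta_0/R)$ in $\Omega_{\delta_0}$. There $\delta\le3\delta_0$, so $|u-v|\le C\delta_0M(\beta+\delta_0/R)$. Now apply \eqref{classical} with $r=\delta_0$.
\end{proof}

All our lower bounds start from a comparison with $x_1$, as in \cite{DLY}.

\begin{lemma}\label{positive}
Under {\rm(S)}, the function $u$ is odd in $x_1$, and $u\ge x_1$ where $x_1\ge0$.
\end{lemma}

\begin{proof}
Oddness follows from uniqueness. By convexity and symmetry, the outer normal $\nu$ of $\widetilde\Omega$ has $\nu_1\le0$ on $\partial\cD_i\cap\{x_1>0\}$. So the harmonic function $u-x_1$ has nonnegative normal derivative there. It vanishes on the rest of the boundary of $\widetilde\Omega\cap\{x_1>0\}$, and the maximum principle applies.
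\end{proof}

\section{The case when \texorpdfstring{$\Sigma$}{Sigma} has a smooth rim}\label{sec3}

Write points of $\bR^{n-1}$ as $(z,t)\in\bR^{n-2}\times\bR$, and let $Q_r=\{|z|<r,\ |t|<r\}$. The variable $z$ is absent if $n=2$. Let $W$ be a positive, nondecreasing, Lipschitz function on $[-1,1]$, and set
\[
\cL w=\Delta_zw+W^{-1}\partial_t(W\partial_tw).
\]
This is the Laplacian plus a bounded drift. Its solutions belong to $W^{2,p}_{\rm loc}$ for all $p<\infty$, the maximum principle holds, and the Dirichlet problem in $Q_r$ is solvable for continuous data \cite[Chapters 8 and 9]{GT}. In the next two lemmas, $C$ depends only on $n$.

\begin{lemma}\label{model}
Let $\Lambda\ge16$. Suppose that every subinterval of $(-1,1)$ of length $1/16$ contains an interval of length $1/\Lambda$ on which $\sup W\le2\inf W$. If $\cL w=0$ in $Q_{1/2}$, then
\[
\sup_{Q_{1/4}}|Dw|\le C\Lambda^4\osc_{Q_{1/2}}w .
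\]
\end{lemma}

\begin{proof}
We may assume $|w|\le1$. We first bound $D_zw$ by the reflection method of \cite[Section 3.4]{GT}. Translate a given point of $Q_{7/16}$ to the origin, let $r=1/16$, and put
\[
\Phi(t)=\int_0^t\frac1{W(s)}\int_0^sW(s')\,ds'\,ds .
\]
Then $\Phi\ge0$ and $\cL\Phi=1$. Monotonicity gives $\Phi(-r)\ge r^2/2$, and the hypothesis on $W$ gives $\Phi(r)\ge1/(4\Lambda^2)$. Let
\[
\Psi=r^{-2}|z|^2+4\Lambda^2\Phi(t)+Az_1(r-z_1),\qquad A=(n-2)r^{-2}+4\Lambda^2 .
\]
We have $\cL\Psi=0$. On the boundary of $Q_r\cap\{z_1>0\}$, we have $\Psi\ge0$ where $z_1=0$ and $\Psi\ge1$ elsewhere. The odd part of $w$ in $z_1$ is a solution, so its modulus is at most $\Psi$ in this half-cylinder. Hence $|\partial_{z_1}w(0)|\le Ar$.

Thus $|D_zw|\le C\Lambda^2$ in $Q_{7/16}$. Since $D_zw$ is again a solution, the same argument gives $|D_z^2w|\le C\Lambda^4$ in $Q_{3/8}$.

For each $|z|<1/4$ there is $t_0\in(-3/8,-1/4)$ with $|\partial_tw(z,t_0)|\le16$. For $|t|<1/4$,
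\[
W(t)\partial_tw(z,t)=W(t_0)\partial_tw(z,t_0)-\int_{t_0}^tW\Delta_zw\,ds .
\]
As $W$ is nondecreasing, $|\partial_tw|\le C\Lambda^4$.
\end{proof}

\begin{lemma}\label{approx}
Let $0<\tau\le1/16$. Let $\delta$ and $F$ be continuous and $v$ be $C^1$ on $\overline{Q_1}$, with
\[
\dv\big(\delta(Dv-F)\big)=0,\qquad |Dv|\le1,\qquad |F|\le\tau .
\]
Put $E(t)=\sup_{|z|<1}|\delta(z,t)-W(t)|$. Suppose that there is $T\subset(-1,1)$ such that
\begin{equation}\label{close}
|(-1,1)\setminus T|\le\tau,\qquad E(t)+\int_{-1}^tE(s)\,ds\le\tau W(t)\quad\text{for }t\in T .
\end{equation}
Then there is $w$ with $\cL w=0$ and $|v-w|\le C\tau^{1/4}$ in $Q_{1/2}$.
\end{lemma}

\begin{proof}
Write $\delta(Dv-F)=WDv+G$ with $G=(G^z,G^t)$. Then $|G|\le2E+\tau W$. Let $\eta=\tau^{1/4}\le1/2$, and let the subscript $\eta$ denote mollification in $z$ at scale $\eta$. For $|z|<1/2$,
\begin{equation}\label{mollified}
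\partial_t\big(W\partial_tv_\eta+G^t_\eta\big)=-W\Delta_zv_\eta-\dv_zG^z_\eta .
\end{equation}
Choose $t_0\in T\cap(-1,-1/2)$. For $t\ge t_0$ define $q$ and $\tilde v$ by
\[
W(t)q(z,t)=W(t_0)\partial_tv_\eta(z,t_0)-\int_{t_0}^tW\Delta_zv_\eta\,ds,\qquad
\tilde v(z,t)=v_\eta(z,t_0)+\int_{t_0}^tq\,ds .
\]
Let $0\le k\le2$. Since $W$ is nondecreasing and $|Dv|\le1$,
\[
|D_z^k(q-\partial_tv_\eta)|\le C\eta^{-k-1}\qquad\text{for all }t\ge t_0 .
\]
On the other hand, integrating \eqref{mollified} gives
\[
W(t)(q-\partial_tv_\eta)=G_\eta^t(z,t)-G_\eta^t(z,t_0)+\int_{t_0}^t\dv_zG^z_\eta\,ds .
\]
By \eqref{close} and monotonicity, it follows that
\[
|D_z^k(q-\partial_tv_\eta)|\le C\tau\eta^{-k-1}\qquad\text{for }t\in T,\ t\ge t_0 .
\]
Integrating these two bounds in $t$, we get $|D_z^k(\tilde v-v_\eta)|\le C\tau\eta^{-k-1}$. Therefore $\tilde v\in W^{2,\infty}(Q_{1/2})$ satisfies
\[
|\tilde v-v|\le C\eta,\qquad |\cL\tilde v|=|\Delta_z(\tilde v-v_\eta)|\le C\tau\eta^{-3}=C\eta .
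\]
Let $\cL w=0$ in $Q_{1/2}$, with $w=\tilde v$ on the boundary. Since $W'\ge0$, we have $\cL(t+1)^2\ge2$. The maximum principle now gives $|w-\tilde v|\le C\eta$.
\end{proof}

We combine the two lemmas in a form that is stable under the dilations of Section \ref{sec4}. Here $\Sigma\subsetneq\bR^{n-1}$ is either a $C^{1,\gamma}$ set, not necessarily contained in $B_1'$, or empty. In the latter case we put $d\equiv1$. The outer unit normal at $\zeta\in\partial\Sigma$ is denoted by $e(\zeta)$.

\begin{proposition}\label{prop}
Let $g_\pm$ be as in Section \ref{sec2}, and let $\ep\ge0$, $\mu,\sigma\in(0,1]$, and $m\ge1$. Assume that in $B_1'$,
\begin{equation}\label{H1}
\begin{gathered}
\|Dg_\pm\|_{C^{0,\gamma}}\le K\mu,\qquad |Dg_\pm|\le K\mu d^\gamma,\\
\ep+\mu d^m/K\le\delta\le\ep+K\mu,\qquad \delta=\ep\ \text{ on }\Sigma .
\end{gathered}
\end{equation}
Assume also that for $\zeta\in\partial\Sigma\cap B'_{15/16}$, $\varrho\le1/K$, and $x',y'\in B_\varrho'(\zeta)$,
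\begin{equation}\label{H2}
(y'-x')\cdot e(\zeta)\ge\varrho^\sigma|y'-x'|\quad\Longrightarrow\quad\delta(x')\le(1+\varrho^\sigma)\,\delta(y').
\end{equation}
Then \eqref{main} holds with $C=C(n,\gamma,K,m,\sigma)$.
\end{proposition}

\begin{proof}
Normalize $\osc_{\Omega_1}u=1$. Fix $x_0\in\Omega_{7/8}$, and set $\delta_0=\delta(x_0')$ and $\kappa=\min\{\sigma,\gamma\}/(5m)$. Throughout, $0<r\le R\le R_1$, where $R_1$ is small and depends only on $n,\gamma,K,m,\sigma$.

Let $\zeta\in\partial\Sigma$ be nearest to $x_0'$, and put $d_0=|x_0'-\zeta|$ and $e=e(\zeta)$. If $\Sigma=\emptyset$, put $d_0=1$ and let $e$ be any unit vector. Use coordinates $(z,t)$ centered at $x_0'$, with the $t$-axis in the direction $e$. Then $\zeta=(0,t_*)$ for some $t_*$. Let $f(t)=\delta(0,t)$ and
\[
W(t)=\max_{[0,t]}f\quad(t\ge0),\qquad W(t)=\min_{[t,0]}f\quad(t\le0).
\]
The function $W$ is positive, nondecreasing, Lipschitz, and independent of $r$.

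\emph{Step 1.} We claim that, after dilating $Q_r$ to $Q_1$, the hypothesis of Lemma \ref{model} holds with $\Lambda=C|\log r|$, and \eqref{close} holds with $\tau=r^\kappa$.

Suppose first that $d_0\ge r^{1/(2m)}$. If $x_0'\in\Sigma$, then $\delta$ is constant in $B'_{2r}(x_0')$. Otherwise $\delta_0\ge\mu r^{1/2}/K$ and $|D\delta|\le2K\mu$, so $|\delta-\delta_0|\le Cr^{1/2}\delta_0$ in that ball. The claim follows in both cases.

Now suppose that $d_0<r^{1/(2m)}$. We use \eqref{H2} with $\varrho=3r^{1/(2m)}$. Put $\theta=\varrho^\sigma\le1/4$ and $b=2\theta r$. Along the axis, \eqref{H2} gives $(1+\theta)^{-1}f\le W\le(1+\theta)f$ on $(-2r,2r)$. Comparing $(z,t)\in Q_r$ with $(0,t\pm b)$, we then get
\[
(1+\theta)^{-2}W(t-b)\le\delta(z,t)\le(1+\theta)^2W(t+b).
\]
Hence $E(t)=\sup_{|z|<r}|\delta(z,t)-W(t)|$ satisfies
\begin{equation}\label{E}
E(t)\le W(t+b)-W(t-b)+5\theta W(t+b),\qquad \frac1r\int_{-r}^tE\,ds\le C\theta W(t+b).
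\end{equation}

For $t\le t_*$ we have $f=W=\ep$. For $t>t_*$, \eqref{graph} gives $d(0,t)\ge(t-t_*)/2$. So \eqref{H1} yields
\[
C^{-1}r^{2m}(\ep+K\mu)\le W(t)\le\ep+K\mu\qquad\text{for }t\ge t_*+r^2,\ |t|<2r .
\]
Thus the total variation of $\log W$ on $(-2r,2r)\setminus I_*$, where $I_*=[t_*,t_*+r^2]$, is at most $C|\log r|$.

Any subinterval of $(-r,r)$ of length $r/16$ contains an interval of length $r/64$ that avoids $I_*$. Divide the latter into $\lceil C|\log r|\rceil$ equal parts. On one of them $W$ at most doubles. This proves the assertion about $\Lambda$.

Let $T$ be the set of $t\in(-r,r)$ such that $[t-b,t+b]\cap I_*=\emptyset$ and $W(t+b)\le e^{\sqrt\theta}\,W(t-b)$. By Fubini's theorem and Chebyshev's inequality,
\[
|(-r,r)\setminus T|\le r^2+2b+Cb\,\theta^{-1/2}|\log r|\le r^{1+\kappa}.
\]
For $t\in T$, \eqref{E} gives $E(t)+r^{-1}\int_{-r}^tE\le C\sqrt\theta\,W(t)\le r^\kappa W(t)$. The claim is proved.

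\emph{Step 2.} We show that
\begin{equation}\label{pointwise}
|Du(x_0)|\le CR^{-2}+CR^{\kappa/5}M,\qquad M:=\sup_{\Omega_{x_0',2R}}|Du| .
\end{equation}
If $\delta_0\ge R^2$, this follows from \eqref{classical}. Assume $\delta_0<R^2$. Since
$\mu d(x_0')^\gamma\le(\mu d(x_0')^m)^{\gamma/m}\le(K\delta_0)^{\gamma/m}$, we have
\begin{equation}\label{slope}
|Dg_\pm|\le Cr^{\gamma/m}\le r^\kappa\quad\text{in }B'_{2r}(x_0'),\qquad \delta_0\le r\le R .
\end{equation}
For such $r$, it follows that $|Dv|\le2M$ and $|F|\le r^\kappa M$ in $Q_r$.

Let $r_k=2^{-k}R$, and choose $j$ with $4\delta_0\le r_j<8\delta_0$. For $0\le k\le j$, Step 1 and Lemma \ref{approx} provide $w_k$ such that
\[
\cL w_k=0,\qquad |v-w_k|\le CMr_k^{1+\kappa/4}\qquad\text{in }Q_{r_k/2}.
\]
The operator $\cL$ is the same for all $k$. We may therefore apply Lemma \ref{model} to $w_0$ and to each $w_k-w_{k-1}$. This gives
\[
\sup_{Q_{r_j/4}}|Dw_j|\le\frac{C|\log R|^4}R+CM\sum_{k=0}^j|\log r_k|^4\,r_k^{\kappa/4}\le CR^{-2}+CMR^{\kappa/5}.
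\]
Consequently, $\osc_{B'_{\delta_0}(x_0')}v\le C\delta_0(R^{-2}+MR^{\kappa/5})$. By \eqref{slope}, Lemma \ref{recover} applies with $\beta=R^\kappa$, and \eqref{pointwise} follows.

\emph{Step 3.} The quantity $M_*=\sup_{\Omega_{7/8}}(7/8-|x'|)^2|Du|$ is finite by \eqref{classical}. Take $R=\rho\,(7/8-|x_0'|)$ in \eqref{pointwise}, with $\rho\le\min\{R_1,1/4\}$. We obtain $M_*\le C\rho^{-2}+C\rho^{\kappa/5}M_*$. For small $\rho$ this gives $M_*\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1} in cases (a) and (b)}
After enlarging $K$, condition \eqref{H1} holds with $\mu=1$. It remains to verify \eqref{H2} for small $\varrho$, and it is enough to do so with $h$ in place of $\delta$. Take $\sigma=\gamma/3$ and $\theta=\varrho^\sigma$. Use the coordinates \eqref{graph}, and let $x'\ne y'$ satisfy the hypothesis of \eqref{H2}.

In case (a), consider the point
\[
p=x'-\frac{2\varrho}\theta\,\frac{y'-x'}{|y'-x'|}.
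\]
Its $t$-coordinate is at most $-\varrho$, and $|p|\le3\varrho^{1-\gamma/3}$. For small $\varrho$ we have $K|p|^{1+\gamma}\le9K\varrho^{1+\gamma/3}\le\varrho$, so $p\in\Sigma$. Since $x'$ lies between $p$ and $y'$, convexity gives $h(x')\le h(y')$.

In case (b), let $p\in\Sigma$ be nearest to $y'$. Both $p$ and $p-(y'-x')$ lie in $B'_{4\varrho}$, where $|D\psi|\le K(4\varrho)^\gamma\le\theta$. Hence $p-(y'-x')\in\Sigma$, and so $d(x')\le d(y')$. In $B_\varrho'$ we have $h=a(\zeta)d^m(1+O(\varrho^\gamma))$. Therefore $h(x')\le(1+C\varrho^\gamma)h(y')\le(1+\theta)h(y')$.

Proposition \ref{prop} now gives \eqref{main}. \qed

\subsection{Proof of Theorem \ref{thm1} in case (c)}
Normalize $\osc_{\Omega_1}u=1$. We first show that $|J|\le C\delta$ in $B'_{3/4}$. On compact subsets of the interior of $\Sigma$ we have $|J|=\ep|Dv|\le C\ep$, because $v$ is harmonic there. If $n=2$, then $J$ is constant, and we are done.

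Let $n\ge3$, so that $\Sigma=\overline{B'_{r_0}}$ for some $r_0>0$. Rotations in $x'$ preserve \eqref{local}. Let $Z_{ij}=x_iD_j-x_jD_i$ for $i<j<n$. Apply the maximum principle to difference quotients of $u$ along these rotations, and use \eqref{classical} on $\{|x'|=7/8\}$. This shows that $Z_{ij}u$ is a solution bounded by $C$ in $\Omega_{7/8}$. Repeating the argument gives $|Z_{ij}^2u|\le C$ in $\Omega_{13/16}$.

For $r_0/2\le r=|x'|\le3/4$, the tangential part of $J$ is therefore $O(\delta)$. Since $g_\pm$ are radial and $\dv J=0$, the radial part $J_r$ satisfies
\[
|\partial_r(r^{n-2}J_r)|=r^{n-4}\Big|\int_{g_-}^{g_+}\sum_{i<j<n}Z_{ij}^2u\,dx_n\Big|\le C\delta .
\]
Integrating from $r_0/2$ and using the monotonicity of $\delta$, we get $|J|\le C\delta$.

By \eqref{reduced}, $|Dv|\le C+|F|$ in $B'_{3/4}$. Let $M=\sup_{\Omega_{3/4}}|Du|$, let $x_0\in\Omega_{3/4}$, and let $R$ be small. If $\delta(x_0')\ge R^2$ or $d(x_0')\ge R$, then $|Du(x_0)|\le C(R)$ by \eqref{classical}. Otherwise, Lemma \ref{recover} with $\beta=K(2R)^\gamma$ gives $|Du(x_0)|\le C+CR^\gamma M$. Choosing $R$ with $CR^\gamma\le1/2$ completes the proof. \qed

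\section{The case when \texorpdfstring{$\Sigma$}{Sigma} is small or has corners}\label{sec4}

We treat Theorems \ref{thm2} and \ref{thm3} together, with the following notation.
\begin{itemize}
\item For Theorem \ref{thm2}, let $\zeta=0$, $s=r_0+\sqrt\ep$, and $\cK=\{0\}$.
\item For Theorem \ref{thm3}, let $\zeta$ be a vertex, $s=\sqrt\ep$, and let $\cK$ be the closed sector that agrees with $\Sigma-\zeta$ near the origin. In this case we write $\alpha=\alpha_\vartheta$.
\end{itemize}
Set $S=s+|x'-\zeta|$ and $\omega(r)=\osc_{\Omega_{\zeta,r}}u$. Note that $d\le S$, $|Dg_\pm|\le Kd$, and $\delta\le CS^2$.

\begin{lemma}\label{scale}
Let $x\in\Omega_{3/4}$. In the case of a polygon, assume that $\zeta$ is a vertex nearest to $x'$. Then $|Du(x)|\le C\omega(4S)/S$.
\end{lemma}

\begin{proof}
We dilate a ball of radius $\lambda\le1$ comparable to $S$ onto $B_1'$, dilate $x_n$ by the same factor, and apply Proposition \ref{prop} with $\mu=\lambda$.

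Suppose that $\delta(x')\ge cS^2$ for a fixed $c>0$. Then $\delta$ is comparable to $S^2$ in $B_\lambda'(x')$ if $\lambda$ is a small multiple of $S$. After dilation, the proposition applies with the empty flat set and with $\ep=0$.

In Theorem \ref{thm2}, this covers all points unless $r_0\ge\sqrt\ep$ and $|x'|\le2r_0$. In that case we use the ball $B'_{4r_0}$. The dilated flat set is $\Sigma_0/4$. The dilated gap is $\ep/\lambda+\lambda\tilde h$, where $\tilde h$ satisfies condition (b) of Theorem \ref{thm1} with $m=2$ and uniform constants. So \eqref{H1} holds, and \eqref{H2} was verified in Section \ref{sec3}.

In Theorem \ref{thm3}, we may assume $\varrho:=|x'-\zeta|\ge s$, since otherwise $\delta\ge S^2/4$. There is $c=c(\Sigma)>0$ such that in $B'_{c\varrho}(x')$ either $d\ge c\varrho$, or $d$ coincides with the distance to a half-plane. The first alternative has been treated. In the second we dilate this ball and argue as in the preceding paragraph, with the half-plane as flat set.
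\end{proof}

If $n=2$, then $\alpha=0$, and Lemma \ref{scale} is already the upper bound in Theorem \ref{thm2}. We now assume $n\ge3$ and translate $\zeta$ to the origin.

Let $p=\dist(\cdot,\cK)$, and let $I$ be the closure of $\bS^{n-2}\cap\{p>0\}$. We need an orthogonal basis $Y_0,Y_1,\dots\in C^1(I)$ of $L^2(I,p^2d\xi)$ such that
\[
-\dv_\xi(p^2D_\xi Y_j)=\lambda_jp^2Y_j,\qquad 0=\lambda_0<\lambda_1\le\lambda_2\le\cdots,
\]
with $Y_0$ constant. Define $\alpha_j\ge0$ by $\alpha_j(\alpha_j+n-1)=\lambda_j$. We check that such a basis exists and that $\alpha_1=\alpha\in(0,1)$.

If $\cK=\{0\}$, we take the spherical harmonics, with $Y_1=\xi_1$ and $\lambda_1=n-2$.

If $\cK$ is a sector, parametrize $I$ by the angle $\theta\in[0,\pi+\vartheta]$. Then $p=\sin\theta$ on $[0,\pi/2]$, $p=1$ on $[\pi/2,\pi/2+\vartheta]$, and $p$ is even about the midpoint $\theta_*$. The substitution $f=pY$ leads to the regular Sturm--Liouville problem
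\[
-f''+(p''/p)f=\lambda f,\qquad f(0)=f(\pi+\vartheta)=0,
\]
whose potential takes only the values $-1$ and $0$. Its eigenfunctions are complete. On $[0,\pi/2]$ they are multiples of $\sin((\alpha_j+1)\theta)$, and similarly at the other end, so $Y_j=f_j/p\in C^1(I)$. The ground state is $f_0=p$, with $\lambda_0=0$.

The next eigenfunction $f_1$ is odd about $\theta_*$ and has no other interior zero. On the middle arc it is a multiple of $\sin(\sqrt{\lambda_1}(\theta_*-\theta))$. Hence $\alpha_1<1$ and $\vartheta\sqrt{\lambda_1}/2<\pi$. Matching $f_1'/f_1$ at $\pi/2$ shows that $\alpha_1$ solves \eqref{root}. On $(0,\alpha_1]$ the left side of \eqref{root} increases and the right side decreases, so $\alpha_1=\alpha_\vartheta$.

Define
\[
V_j(r)=\int_Iv(r\xi)\,Y_j(\xi)\,p(\xi)^2\,d\xi ,
\]
where $Y_0$ is normalized so that $V_0(r)$ is the weighted mean of $v(r\,\cdot)$ on $I$.

\begin{lemma}\label{ode}
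There is $c_0>0$ such that for $s\le r\le c_0$ and $j\ge0$,
\[
\Big|V_j'(r)-\frac{\alpha_j}rV_j(r)\Big|\le C_j\Big(r^\gamma+\frac sr\Big)\frac{\omega(8r)}r .
\]
\end{lemma}

\begin{proof}
For small $c_0$ we have $|d-p|\le s$ in $B'_{c_0}$, and so $|\delta-ap^2|\le C(S^{2+\gamma}+sS)$. Write $a^{-1}J=p^2Dv+G$. By \eqref{reduced}, \eqref{F}, and Lemma \ref{scale},
\[
|G|\le C(r^{1+\gamma}+s)\,\omega(8r)\quad\text{in }\overline{B_r'} .
\]
Extend $Y_j$ to a $C^1$ function on $\bS^{n-2}$, and let $\Psi=|x'|^{\alpha_j}Y_j(x'/|x'|)$. The fields $p^2D\Psi$ and $p^2Dv+G$ are continuous and divergence free. Testing the first with $v$ and the second with $\Psi$, we find
\[
\int_{\partial B_r'}p^2(\Psi\,\partial_rv-v\,\partial_r\Psi)=\int_{B_r'}G\cdot D\Psi-\int_{\partial B_r'}\Psi\,G\cdot\xi .
\]
The left side equals $r^{n+\alpha_j}(V_j'-\alpha_jV_j/r)$. The right side is bounded by $C_jr^{n-2+\alpha_j}\sup_{B_r'}|G|$.
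\end{proof}

\subsection{Proof of the upper bounds in Theorems \ref{thm2} and \ref{thm3}}
Normalize $\osc_{\Omega_1}u=1$. By Lemma \ref{scale}, it suffices to prove
\begin{equation}\label{decay}
\omega(r)\le C(r+s)^\alpha .
\end{equation}
Let $\eta>0$, $\rho\le c_0$, and $L\ge2$ be chosen later. Below, $C$ does not depend on these parameters. Put $\ell=L^2s$ and $M=\sup_{r\ge\ell}r^{-\alpha}\omega(r)<\infty$. Then $\omega(r)\le M(r+\ell)^\alpha$ for all $r$, so we have to bound $M$. If $\ell\ge\rho$, then $M\le\rho^{-\alpha}$. Assume $\ell<\rho$.

Let $Ls\le r\le\rho$. For $j\ge1$, integrate Lemma \ref{ode} from $r$ to $\rho$. Since $(r/t)^{\alpha_j}(t+\ell)^\alpha\le(r+\ell)^\alpha$ for $t\ge r$, we get
\[
|V_j(r)|\le C_j\big(\rho^{-\alpha}+M(\rho^\gamma+L^{-1})\big)(r+\ell)^\alpha .
\]
For $j=0$, integrate from $Ls$ to $r$. With $c_*=V_0(Ls)$, we get
\[
|V_0(r)-c_*|\le CM(\rho^\gamma+L^{-1})(r+\ell)^\alpha .
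\]

There are $k$ and $C_\eta$, depending on $\eta$, such that every Lipschitz function $f$ on $I$ with zero weighted mean satisfies
\[
\sup_I|f|\le\eta\operatorname{Lip}(f)+C_\eta\sum_{j=1}^k\Big|\int_IfY_j\,p^2\,d\xi\Big| .
\]
Indeed, otherwise the Arzel\`a--Ascoli theorem would produce a nonzero function orthogonal to every $Y_j$. We apply this to $v(r\,\cdot)-V_0(r)$, whose Lipschitz constant is at most $C\omega(8r)$ by Lemma \ref{scale}. The result is
\begin{equation}\label{onI}
|v(r\xi)-c_*|\le B(r+\ell)^\alpha\qquad\text{for }\xi\in I,\ Ls\le r\le\rho,
\end{equation}
where, with a new constant $C_\eta\ge1$,
\[
B=C_\eta\rho^{-\alpha}+M\big(C\eta+C_\eta(\rho^\gamma+L^{-1})\big).
\]

If $\cK$ is a sector, we also need a bound inside it. Write $\cK=\{|\phi|\le\phi_0\}$ in polar coordinates, where $\phi_0<\pi/2$. The function $v$ is harmonic in the interior of $\cK\cap\{Ls<r<\rho\}$. On the two sides we have \eqref{onI}. On the outer arc $|v-c_*|\le1\le B\rho^\alpha$, and on the inner arc $|v-c_*|\le M\ell^\alpha$. By comparison with a harmonic function,
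\[
|v-c_*|\le B\ell^\alpha+\frac1{\cos\phi_0}\Big(Br^\alpha\cos(\alpha\phi)+M\ell^\alpha\,\frac{Ls}r\cos\phi\Big)
\]
in this region. So in both cases,
\[
\osc_{\partial B_r'}v\le C(B+M/L)\,r^\alpha\qquad\text{for }\ell\le r\le\rho .
\]

On $\{|x'|=r\}$, Lemma \ref{scale} gives $|u-v|\le Cr\,\omega(8r)\le C\rho Mr^\alpha$. The maximum principle therefore yields
\[
M\le\rho^{-\alpha}+C(B+M/L+\rho M).
\]
Choose first $\eta$, and then $\rho$ and $L$, so that the total coefficient of $M$ on the right is at most $1/2$. This bounds $M$ and proves \eqref{decay}. \qed

\subsection{Proof of the lower bounds in Theorems \ref{thm2} and \ref{thm3}}
Here $\gamma=1$, $\zeta_1=0$, and $\osc u\le\operatorname{diam}\Omega$.

Let $n\ge3$. The set $\cK$ is symmetric in $x_1$, so we may choose the sign of $Y_1$ to agree with that of $\xi_1$. Lemma \ref{positive} gives $V_1(\rho)\ge c\rho$ for $\rho\le c_0$. By Lemma \ref{ode} and \eqref{decay}, $|(r^{-\alpha}V_1)'|\le C(1+s/r^2)$ for $s\le r\le c_0$. Hence, if $L\ge1$ and $Ls\le\rho$,
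\[
(Ls)^{-\alpha}V_1(Ls)\ge c\rho^{1-\alpha}-C\rho-C/L .
\]
Since $\alpha>0$, we can fix $\rho$ and then $L$ so that the right side is a positive constant. As $v(0)=0$, it follows that $\sup_{B'_{Ls}}|Dv|\ge cs^{\alpha-1}$. The same lower bound follows for $Du$. If instead $Ls>\rho$, it suffices to note that $D_1u\ge1$ on $\{x_1=0\}$, by Lemma \ref{positive}.

Let $n=2$. Then $\Sigma$ is an interval centered at $0$, so $|Dg_\pm|\le K|x'|$. The upper bound gives $|D_2u|\le C$ on $\partial\Omega_{1/2}$, and hence in $\Omega_{1/2}$. Thus $|F|\le C|x'|$. Moreover, $J$ is constant and $\int_{-1}^1\delta^{-1}\le Cs/\ep$. By Lemma \ref{positive} and \eqref{reduced},
\[
2\rho\le v(\rho)-v(-\rho)\le C|J|\,s/\ep+C\rho^2 .
\]
Fixing $\rho$ small, we obtain $|v'(0)|=|J|/\ep\ge c/s$. \qed

\section{The case when the rim is only \texorpdfstring{$C^1$}{C1} or the contact has infinite order}\label{sec5}

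Let $n\ge3$. Let $\cH$ be the set of convex, locally $C^{1,1}$ functions $H\ge0$ on $\bR^{n-1}$ that are even in $x_1$ and satisfy
\[
H(0)=0,\qquad H<4\ \text{ on }\overline{B_1'},\qquad H>4\ \text{ on }\partial B_3' .
\]
For $H\in\cH$, take $\Omega=B_{10}$, $\varphi=x_1$, and
\[
\cD_{1,2}=\big\{x:\ H(x')+\big(x_n\mp(2+\ep/2)\big)^2<4\big\}.
\]
Then (S) holds, the inclusions are as smooth as $H$, and $h_1=-h_2=2-\sqrt{4-H}$. Denote the solution by $u_{H,\ep}$, and set
\[
\cA(H)=\sup\big\{u_{H,\ep}(x',0)/x_1:\ 0<\ep<1/4,\ x'\in B'_{3/4},\ x_1>0\big\}.
\]
The solution vanishes on $\{x_1=0\}$, and its gradient is bounded in $\Omega_{3/4}$ when $\ep$ stays away from $0$. So $\cA(H)=\infty$ implies the blow-up asserted in Theorem \ref{thm4}.

The functional $\cA$ is lower semicontinuous under locally uniform convergence in $\cH$. Indeed, by convexity such convergence $H_j\to H$ holds in $C^1_{\rm loc}$. For fixed $\ep$, the domains $\widetilde\Omega$ are then related by diffeomorphisms that tend to the identity in $C^1$ and equal the identity near $\partial\Omega\cup\{x_n=0\}$. The pulled-back solutions converge in $H^1$, and hence pointwise on $\{x_n=0\}$. Thus $\cA$ is a supremum of continuous functionals.

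The next lemma produces blow-up at an edge by gaining a fixed factor at each scale. A similar accumulation over scales appears in \cite{AN}.

\begin{lemma}\label{edge}
Let $H\in\cH$ and $\zeta\in B'_{1/2}$, with $\zeta_1=0$. Suppose that $H(\zeta+x')=P(x')$ for small $|x'|$, where $P\in C^1(\bR^{n-1})$ is positively homogeneous of degree $m\ge2$ and, for some $c>0$,
\begin{equation}\label{P}
P>0\ \text{ for }x_2>0,\qquad |x'|\,D_1P\ge c\,x_1|DP|\ \text{ for }x_1>0 .
\end{equation}
Then $\cA(H)=\infty$.
\end{lemma}

\begin{proof}
Translate $\zeta$ to the origin. Let $q(r)$ be the infimum of $u/x_1$ over $\Omega_r\cap\{x_1>0\}$. By Lemma \ref{positive}, $q\ge1$. We will find $c_1,\rho_1>0$, independent of $\ep$, such that
\begin{equation}\label{gain}
q(\rho/2)\ge(1+c_1)\,q(3\rho)\qquad\text{for }\ep^{1/m}\le\rho\le\rho_1 .
\end{equation}
Iterating \eqref{gain} and letting $\ep\to0$ then proves the lemma.

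Let $e_2\in\bR^{n-1}$ be the second coordinate vector, and put $\varrho=|y'-e_2|$. Choose smooth functions $g(y')$ and $\chi(y')\ge0$, both radial about $e_2$, such that $g=\varrho^{-n}-2^{-n}$ for $\varrho\ge1/4$, $\chi=1$ for $\varrho\le1/4$, and $\chi=0$ for $\varrho\ge1/2$. Both $\Delta(y_1g)$ and $\Delta(y_1\chi)$ are $O(|y_1|)$. For $\varrho\ge1/4$ we have $\Delta(y_1g)=ny_1\varrho^{-n-2}$. So for a large fixed $N$, the function $G(y)=g+N\chi y_n^2$ satisfies
\[
\Delta(y_1G)\ge(c-Cy_n^2)\,y_1\qquad\text{for }|y'|\le3,\ y_1>0 .
\]
In $\Omega_{3\rho}$ we have $|x_n|\le C\rho^m$. Hence, if $\rho_1$ is small,
\[
\underline u(x)=x_1\big(1+\beta G(x/\rho)\big)
\]
is subharmonic in $\Omega_{3\rho}\cap\{x_1>0\}$ for every $\beta>0$.

On the top boundary of this set, the outer normal derivative of $\underline u$ is a positive multiple of
\[
-(1+\beta G)D_1h_1-\beta\,\frac{x_1}\rho\,Dh_1\cdot D_{y'}G+2N\beta\chi\,\frac{x_1x_n}{\rho^2}.
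\]
Here $Dh_1=DP/(2\sqrt{4-P})$, so \eqref{P} gives $x_1|Dh_1|/\rho\le CD_1h_1$. On the support of $\chi(\cdot/\rho)$, Euler's identity gives $|DP|\ge c\rho^{m-1}$, and so $x_n\le C\rho|Dh_1|$. The displayed expression is therefore at most $-(1-C\beta)D_1h_1$. This is nonpositive for a small fixed $\beta$. The bottom boundary is symmetric.

Finally, $\underline u=0$ on $\{x_1=0\}$, and $\underline u\le x_1$ on $\{|x'|=3\rho,\ x_1>0\}$. By comparison, $u\ge q(3\rho)\,\underline u$. Since $G\ge(2/3)^n-2^{-n}>0$ for $|y'|\le1/2$, we obtain \eqref{gain}.
\end{proof}

For $b>0$ and $m\ge2$, condition \eqref{P} holds for the positive multiples of
\[
P_1=(x_2+bx_1)_+^m+(x_2-bx_1)_+^m\qquad\text{and}\qquad P_2=\dist\big(x',\{x_2\le-b|x_1|\}\big)^2 .
\]
To see this, let $x_1>0$. For $P_1$, put $l_\pm=(x_2\pm bx_1)_+$, and assume $l_+>0$. Then $|DP_1|\le Cl_+^{m-1}$, while
\[
D_1P_1\ge mb\,l_+^{m-1}(1-l_-/l_+),\qquad 1-l_-/l_+=\min\{1,2bx_1/l_+\}\ge cx_1/|x'| .
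\]
For $P_2$, the gradient is a nonnegative multiple of $(x_1,x_2,0,\dots,0)$ or of $(b,1,0,\dots,0)$.

\subsection{Proof of Theorem \ref{thm4}(i)}
Let $\Sigma=\overline{B'_{1/4}}$. Let $X$ be the set of smooth $H\in\cH$ that vanish on $\Sigma$, with the topology of $C^\infty(\bR^{n-1})$. It is a relatively open subset of a closed subset of a Fr\'echet space, hence a Baire space. It contains a radial function $H_0$ whose zero set is exactly $\Sigma$.

The sets $\{H\in X:\cA(H)>k\}$ are open. To prove that they are dense, it suffices to approximate a given $H\in X$ in $C^l(\overline{B_l'})$, for any fixed $l\ge3$. Let $m=l+1$ and $\zeta=(1+\eta/2)e_2/4$, with $\eta>0$ small. Choose $b>0$ so that $x_2-\zeta_2\pm bx_1<0$ on $\Sigma$. For small $\eta$ and then small $\eta'>0$, the function
\[
\widetilde H(x')=H\big(x'/(1+\eta)\big)+\eta'P_1(x'-\zeta)
\]
belongs to $\cH$, vanishes on $\Sigma$, and is close to $H$ in $C^l(\overline{B_l'})$. Its first term vanishes near $\zeta$, so $\cA(\widetilde H)=\infty$ by Lemma \ref{edge}. Now replace $t_+^m$ in $P_1$ by a sufficiently fine mollification. The resulting function lies in $X$ and is still close to $H$. It satisfies $\cA>k$ by lower semicontinuity.

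The sets $\{H\in X:H>0\text{ on }\partial B'_{1/4+1/k}\}$ are also open. They are dense, as one sees by adding a small multiple of $H_0$. By Baire's theorem, some $H$ lies in all the sets of both families. It satisfies $\cA(H)=\infty$, and by convexity its zero set is exactly $\Sigma$. \qed

\subsection{Proof of Theorem \ref{thm4}(ii)}
Let $Y$ be the set of compact convex sets $\Sigma\subset B'_{1/2}$ that are symmetric in $x_1$ and contain $0$ in their interior. With the Hausdorff metric, $Y$ is a Baire space. For $\Sigma\in Y$, the function $H_\Sigma=d^2$ belongs to $\cH$ and gives $h=d^2/2+O(d^4)$.

The sets $\{\Sigma\in Y:\cA(H_\Sigma)>k\}$ are open. To see that they are dense, take $\Sigma\in Y$. By convexity and symmetry, it has an interior point $\zeta$ with $\zeta_1=0$ and with $\zeta_2$ as close as we like to $\max_\Sigma x_2$. For small $b>0$, the set
\[
\widetilde\Sigma=\Sigma\cap\{x_2-\zeta_2\le-b|x_1|\}
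\]
belongs to $Y$ and is close to $\Sigma$. Near $\zeta$ we have $H_{\widetilde\Sigma}=P_2(\cdot-\zeta)$. So $\cA(H_{\widetilde\Sigma})=\infty$ by Lemma \ref{edge}.

Next we use the classical argument of Klee \cite{Klee}. The sets $\Sigma$ that have, at some boundary point, two outer unit normals at distance at least $1/k$ form a closed subset of $Y$. This subset is nowhere dense, because $\Sigma+\overline{B'_\eta}$ has $C^1$ boundary. By Baire's theorem there is $\Sigma\in Y$ with $\cA(H_\Sigma)=\infty$ and with a unique outer normal at every boundary point. Such a convex set has $C^1$ boundary. \qed

\end{document}
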